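\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\cu}{curl}
\DeclareMathOperator{\SD}{SDiff}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\Ima}{Im}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\abs}[1]{\vert #1\vert}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Bb}{\mathcal{B}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\wt}{\widetilde}

\numberwithin{equation}{section}
\newtheorem{te}{Theorem}
\newtheorem{pr}{Proposition}
\newtheorem{lm}{Lemma}
\theoremstyle{definition}
\newtheorem{de}{Definition}
\newtheorem{re}{Remark}
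\newtheorem{ex}{Example}

\begin{document}

\title[Energy minimizing Reeb fields]{Energy minimizing Reeb fields on contact metric 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Peralta-Salas and Slobodeanu proved that, along the $\DD$-homothetic deformations of a compact Sasakian 3-manifold, the Reeb field minimizes the energy in its adjoint orbit up to a positive value of the deformation constant $a$, and is unstable beyond it. We study this problem without the Sasakian hypothesis. On every compact contact metric 3-manifold a finite positive threshold separates stability from instability. For small $a$ the Reeb field is a strict local minimizer in the $L^2$ topology of its orbit, even when it is not a first eigenfield of curl. Global minimality, however, does not extend: every overtwisted contact structure has a contact form whose Reeb field is not a minimizer for any adapted metric.
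\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Let $(M,g)$ be an oriented Riemannian 3-manifold, always assumed compact, connected and without boundary. By a Beltrami field we mean a solution of $\cu V=\mu V$ with $\mu\neq0$ constant. Such a field is a steady Euler flow and a magnetohydrodynamic equilibrium, and it is a critical point of the energy
$$E(X)=\frac12\int_M\abs{X}^2\upsilon_g$$
on its adjoint orbit, that is, among its images under volume preserving diffeomorphisms. The minimizers are the natural candidates for end states of magnetic relaxation. The standard way to find them is the helicity bound, which shows that $V$ is a minimizer when $\mu$ is the first positive eigenvalue $\mu_1$ of $\cu$, see \cite{AK}.

Contact geometry supplies many Beltrami fields. Let $\eta$ be a contact form on $M$, with Reeb field $\xi$ and contact distribution $\DD=\Ker\eta$. A metric $g$ is \emph{adapted} to $\eta$ if
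$$\eta=g(\xi,\cdot),\qquad \upsilon_g=\tfrac12\,\eta\wedge\dif\eta .$$
Then $\cu\xi=2\xi$, and $(M,\eta,g)$ is called a \emph{contact metric manifold}. Every contact form has adapted metrics. The manifold is \emph{Sasakian} if $\xi$ is Killing. This is a strong restriction: it forces $M$ to be Seifert fibred, $\DD$ to be tight and the Reeb flow to be periodic or quasi-periodic.

\begin{de}
For $a>0$, the $\DD$-\emph{homothetic deformation} of $(M,\eta,g)$ with constant $a$ is the contact metric manifold with contact form $a\eta$ and metric
$$g_a=ag+a(a-1)\,\eta\otimes\eta .$$
\end{de}

We write $E_a$ for the energy of $g_a$. The deformation multiplies the Reeb field and the volume form by constants, so for every $a$ we may work with $\xi$ and with the orbit
$$\Oo=\{\psi_*\xi:\ \psi\in\SD_0(M)\},$$
where $\SD_0(M)$ is the identity component of the group of volume preserving diffeomorphisms. The Reeb field is a \emph{minimizer} of $E_a$ if $E_a(X)\geq E_a(\xi)$ for all $X\in\Oo$. It is \emph{stable} if $\frac{\dif^2}{\dif t^2}E_a(\psi_{t*}\xi)\vert_{t=0}\geq0$ for every smooth path $\psi_t$ in $\SD_0(M)$ with $\psi_0=\mathrm{Id}$, and \emph{unstable} otherwise.

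Ghrist and Komendarczyk \cite{GK} conjectured that Sasakian Reeb fields are always minimizers. This was disproved by Peralta-Salas and Slobodeanu. Their main theorem \cite[Theorem 1]{PS} gives, for each compact Sasakian 3-manifold, a constant $a_0\in(0,\infty)$ such that $\xi$ is a minimizer of $E_a$ for $a\leq a_0$ and is unstable for $a>a_0$. They also showed that a Sasakian Reeb field is a minimizer exactly when $\mu_1=2$ \cite[Theorem 2]{PS}. The Killing condition enters each part of their proof, through an eigenvalue identity, the orbifold Riemann--Roch formula and an approximation by quasi-regular structures. This leads to the following:

\medskip
\noindent\textbf{Question:} Does the theorem of Peralta-Salas and Slobodeanu hold on every compact contact metric 3-manifold?
\medskip

The answer is yes for stability and no for global minimality. Our first theorem makes no assumption on the manifold, the contact form or the adapted metric.

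\begin{te}\label{T:1}
Let $(M,\eta,g)$ be a compact contact metric 3-manifold. There is a constant $a_1\in(0,\infty)$ such that the Reeb field is a stable critical point of $E_a$ for $a\leq a_1$ and an unstable one for $a>a_1$. There is also a constant $a_0\in[0,a_1]$ such that it is a minimizer of $E_a$ if and only if $a\leq a_0$.
\end{te}

In the Sasakian case $a_0=a_1$, and one recovers \cite[Theorem 1]{PS}, cf.\ Remark \ref{R:sas}. In general the helicity bound cannot give $a_1>0$, because it may happen that $\mu_1<2$ for every $a$ (Example \ref{E:torus}). We deduce $a_1>0$ from a stronger, nonlinear statement, in which the diffeomorphisms need not be close to the identity.

\begin{te}\label{T:2}
Let $(M,\eta,g)$ be a compact contact metric 3-manifold. There is $\varepsilon>0$ such that
$$E_a(X)-E_a(\xi)\geq\tfrac12\,E_a(X-\xi)$$
for all $0<a\leq\varepsilon$ and all $X\in\Oo$ with $\norm{X-\xi}_{L^2(g)}\leq\varepsilon$.
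\end{te}

Smooth solutions of ideal incompressible magnetohydrodynamics conserve the total energy and keep the magnetic field in one orbit. Theorem \ref{T:2} therefore gives, for small $a$, Lyapunov stability of $\xi$ in the energy norm among such solutions with magnetic field in $\Oo$.

It remains to decide whether $a_0>0$. Proposition \ref{P:spec} shows that this holds for a $C^1$-open class of contact forms, which contains the Sasakian ones and those with ergodic Reeb flow. Nevertheless it fails for some contact form on every closed orientable 3-manifold, and by an arbitrarily large factor:

\begin{te}\label{T:3}
Let $\DD$ be a cooriented overtwisted contact structure on a compact 3-manifold, and let $0<\delta<1$. There is a contact form $\eta$ with $\Ker\eta=\DD$ such that, for every adapted metric and every $a>0$,
$$\inf_{X\in\Oo}E_a(X)\leq\delta\,E_a(\xi).$$
In particular $a_0=0$. There are also tight contact forms on $\TT^3$ with this property.
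\end{te}

In Section \ref{S:2} we express the energy on $\Oo$ through the helicity and introduce a compact operator acting on the first integrals of $\xi$. Its spectrum is an invariant of the orbit, and this is the key to the proof of Theorem \ref{T:2} in Section \ref{S:3}. Theorem \ref{T:1} is proved in Section \ref{S:4}, with a destabilizing variation supported in a Darboux chart. Section \ref{S:5} contains the construction for Theorem \ref{T:3}.

Throughout, $\norm{\cdot}$ and $(\cdot,\cdot)$ are the $L^2$ norm and product of $g$, integrals of functions on $M$ are taken with respect to $\upsilon_g$, and $Y^\DD=Y-\eta(Y)\xi$.

\section{Helicity and first integrals of the Reeb field}\label{S:2}

This section collects the tools for Theorems \ref{T:1} and \ref{T:2}. It also characterizes the contact forms for which the helicity bound alone yields $a_0>0$.

\subsection{An energy identity}
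Let $\Ee$ be the Hilbert space of \emph{exact} $L^2$ vector fields, i.e.\ those $Y$ with $\int\theta(Y)=0$ for all smooth closed 1-forms $\theta$. The operator $\cu^{-1}$ is compact and self-adjoint on $\Ee$, and maps $\Ee\cap L^p$ to $W^{1,p}$ for $2\leq p<\infty$. We normalize the \emph{helicity} as
$$H(Y,Y')=2(\cu^{-1}Y,Y'),\qquad H(Y)=H(Y,Y).$$
If $\imath_Y\upsilon_g=\frac12\dif\beta$ and $\imath_{Y'}\upsilon_g=\frac12\dif\beta'$, then $H(Y,Y')=\frac12\int\beta\wedge\dif\beta'$. Hence $H$ is invariant under volume preserving diffeomorphisms \cite{AK}. By compactness, $H(Y_n,Y_n')\to H(Y,Y')$ whenever $Y_n\rightharpoonup Y$ and $Y_n'\rightharpoonup Y'$ weakly in $\Ee$. Since $\cu\xi=2\xi$,
\begin{equation}\label{hxi}
H(\xi,Y)=\int\eta(Y),\qquad Y\in\Ee .
\end{equation}
The volume form of $g_a$ is $a^2\upsilon_g$, so
\begin{equation}\label{ea}
E_a(Y)=\tfrac12a^3\big(\norm{Y^\DD}^2+a\norm{\eta(Y)}^2\big).
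\end{equation}
Define a quadratic form on $\Ee$ by
$$Q_a(Y)=\norm{Y^\DD}^2+a\big(\norm{\eta(Y)}^2-H(Y)\big).$$
The next lemma is the classical energy-helicity computation for Beltrami fields, cf.\ \cite{AK,Mof}.

\begin{lm}\label{L:id}
For every $X\in\Oo$ we have $E_a(X)-E_a(\xi)=\frac12a^3Q_a(X-\xi)$. If $\psi_t$ is a smooth path in $\SD_0(M)$ with $\psi_0=\mathrm{Id}$ and initial velocity $v$, then
$$\frac{\dif^2}{\dif t^2}E_a(\psi_{t*}\xi)\Big\vert_{t=0}=a^3Q_a([\xi,v]).$$
\end{lm}

\begin{proof}
Put $Y=X-\xi$. From $H(X)=H(\xi)$ and \eqref{hxi} we get $2\int\eta(Y)=-H(Y)$. Thus $\int(\eta(X)^2-1)=\norm{\eta(Y)}^2-H(Y)$, and \eqref{ea} gives the first claim. The second follows from $\psi_{t*}\xi-\xi=t[\xi,v]+O(t^2)$.
\end{proof}

\subsection{The linking operator}
Let $\II\subset L^2(M)$ be the space of functions invariant under the Reeb flow, and let
$$\II_0=\{h\in L^2(M):\ h\xi\in\Ee\}\subset\II .$$
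We define the \emph{linking operator} $\Lambda:\II_0\to\II_0$ by
$$(\Lambda h,k)=H(h\xi,k\xi).$$
It is compact and self-adjoint, it depends only on $\eta$, and $\Lambda1=1$ by \eqref{hxi}. The underlying bilinear form is not new: it is a form of Arnold's average linking number \cite{AK}, and versions of it are studied by Ghys \cite{Gh} and by Cieliebak and Volkov \cite{CV}.

\begin{lm}\label{L:bdd}
Every eigenfunction of $\Lambda$ with nonzero eigenvalue is bounded.
\end{lm}

\begin{proof}
The orthogonal projection $P$ onto $\II$ is a conditional expectation, so it preserves each $L^p$. The space $\II_0$ is the orthogonal complement in $\II$ of the functions $P(\theta(\xi))$ with $\theta$ harmonic. These are bounded and span a finite-dimensional space. Hence the orthogonal projection $P_0$ onto $\II_0$ preserves $L^p$ for $2\leq p\leq\infty$. Now $\Lambda h=2P_0\,\eta(\cu^{-1}(h\xi))$. The embeddings $W^{1,2}\subset L^6$ and $W^{1,6}\subset L^\infty$ show that $\Lambda^2$ maps $\II_0$ into $L^\infty$.
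\end{proof}

Let $\mu_1(a)$ be the first positive eigenvalue of the curl operator of $g_a$.

\begin{pr}\label{P:spec}
The equality $\mu_1(a)=2$ holds for some $a>0$ if and only if
\begin{equation}\label{cond}
(\Lambda h,h)<\norm{h}^2\quad\text{for every nonconstant }h\in\II_0 .
\end{equation}
In this case $\mu_1(a)=2$, and $\xi$ is a minimizer of $E_a$, for all small $a$.
\end{pr}

\begin{proof}
The helicity of $g_a$ is $a^4H$. So if $Y\in\Ee$ has coefficients $c_i$ in a $g_a$-orthonormal basis of curl eigenfields with eigenvalues $\mu_i$, then $a^3Q_a(Y)=\sum(1-2/\mu_i)c_i^2$. Thus $\mu_1(a)=2$ if and only if $Q_a\geq0$ on $\Ee$. As $a^{-1}Q_a$ is nonincreasing in $a$, the last claim follows from Lemma \ref{L:id}.

Assume $Q_a\geq0$. For $h\in\II_0$ we have $a(\norm{h}^2-(\Lambda h,h))=Q_a(h\xi)\geq0$. In case of equality $h\xi$ is an eigenfield with eigenvalue $2$. Then $h$ is smooth and $\dif(h\eta)=h\,\dif\eta$, that is, $\dif h\wedge\eta=0$. Since $\xi(h)=0$, the function $h$ is constant.

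Conversely, assume that $Q_{1/n}(W_n)<0$ for some $W_n\in\Ee$ and all $n\geq1$. By \eqref{hxi}, adding a constant multiple of $\xi$ does not change $Q_a$, so we can arrange $\int\eta(W_n)=0$ and $\norm{W_n}=1$. Then $\norm{W_n^\DD}\to0$ and $\norm{\eta(W_n)}\to1$. A subsequence converges weakly to $h\xi$, where $h\in\II_0$, $\int h=0$ and $H(h\xi)\geq1\geq\norm{h}^2$. So \eqref{cond} fails.
\end{proof}

\begin{re}
Condition \eqref{cond} is vacuous if the Reeb flow is ergodic, and it holds on Sasakian manifolds by \cite{PS}. It is also $C^1$-open in $\eta$. Indeed, it implies that for small $a$ the kernel of $Q_a\geq0$ is $\RR\xi$, so the second positive eigenvalue of $g_a$ exceeds $2$. By min-max this inequality persists for $C^0$-close metrics, and a $C^1$-close contact form has a $C^0$-close adapted metric, for which $2$ is again an eigenvalue.
\end{re}

The following example shows that \eqref{cond} can fail, and that the criterion $\mu_1=2$ of \cite[Theorem 2]{PS} does not extend to all contact metric manifolds. The stability of this field in the flat metric is known in plasma physics, see e.g.\ \cite{HSB}.

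\begin{ex}\label{E:torus}
On the flat torus $(\RR/2\pi\ZZ)^3$ the fields $V_m=(\cos mz,-\sin mz,0)$ satisfy $\cu V_m=mV_m$, and $\xi=V_2$ is the Reeb field of a contact metric structure. For $h=\cos z$ we have $h\xi=\frac12(V_1+V_3)$, so $(\Lambda h,h)=\frac43\norm{h}^2$. Hence $\mu_1(a)<2$ for all $a$.

However, $\xi$ is a minimizer of $E_1$. Let $X=\psi_*\xi\in\Oo$. The forms $\psi^*\dif x-\dif x$ and $\psi^*\dif y-\dif y$ are exact and the components of $\xi$ are first integrals. It follows that $(X,\xi\circ\psi^{-1})=\norm{\xi}^2$, and so $\norm{X}\geq\norm{\xi}$.
\end{ex}

\section{Proof of Theorem \ref{T:2}}\label{S:3}

For small $a$, the energy can only decrease in directions close to $h\xi$ with $(\Lambda h,h)>0$. We show that $\Oo$ cannot approach $\xi$ along such directions. The first step is a compactness property. An arbitrary first integral may be mixed by the diffeomorphisms involved, but the eigenfunctions of $\Lambda$ may not.

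\begin{lm}\label{L:cpt}
Let $\psi_n$ be volume preserving diffeomorphisms with $X_n=\psi_{n*}\xi\to\xi$ in $L^2$. Let $\lambda_1>\lambda_2>\cdots$ be the positive eigenvalues of $\Lambda$, with eigenspaces $\mathcal V_1,\mathcal V_2,\dots$ After passing to a subsequence, there are linear isometries $U:\mathcal V_j\to \mathcal V_j$ such that $h\circ\psi_n^{-1}\to Uh$ strongly in $L^2$ for all $j$ and all $h\in \mathcal V_j$.
\end{lm}

\begin{proof}
Let $\mathcal V$ be the algebraic sum of the finite-dimensional spaces $\mathcal V_j$. For $h\in \mathcal V$ put $h_n=h\circ\psi_n^{-1}$, so that $\norm{h_n}=\norm{h}$. By a diagonal argument we may assume $h_n\rightharpoonup Uh$ for all $h\in \mathcal V$, where $U:\mathcal V\to L^2$ is linear and $\norm{Uh}\leq\norm{h}$.

By Lemma \ref{L:bdd} the functions $h_n$ are uniformly bounded. Therefore
\begin{equation}\label{weak}
\psi_{n*}(h\xi)=h_nX_n=h_n\xi+h_n(X_n-\xi)\rightharpoonup(Uh)\xi .
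\end{equation}
These fields are exact, so $Uh\in\II_0$. The invariance and weak continuity of $H$ give
$$(\Lambda Uh,Uk)=(\Lambda h,k),\qquad h,k\in \mathcal V .$$
Suppose inductively that $U\mathcal V_i=\mathcal V_i$ for all $i<j$, and let $h\in \mathcal V_j$. For $k\in \mathcal V_i$ with $i<j$ we have $\lambda_i(Uh,Uk)=(Uh,\Lambda Uk)=(h,\Lambda k)=0$. So $Uh$ is orthogonal to $\mathcal V_1,\dots,\mathcal V_{j-1}$, and consequently
$$\lambda_j\norm{h}^2=(\Lambda Uh,Uh)\leq\lambda_j\norm{Uh}^2\leq\lambda_j\norm{h}^2 .$$
Equality forces $Uh\in \mathcal V_j$ and $\norm{Uh}=\norm{h}$. Hence $U\mathcal V_j=\mathcal V_j$, and the convergence $h_n\to Uh$ is strong.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:2}]
We claim that there is $n\geq1$ such that
\begin{equation}\label{key}
H(Y)\leq\tfrac12\norm{\eta(Y)}^2+n\norm{Y^\DD}^2\quad\text{whenever }\xi+Y\in\Oo,\ \norm{Y}\leq1/n .
\end{equation}
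For such $Y$ and $a\leq1/(2n)$ this gives $Q_a(Y)\geq\frac12(\norm{Y^\DD}^2+a\norm{\eta(Y)}^2)$. By Lemma \ref{L:id} and \eqref{ea}, the theorem then holds with $\varepsilon=1/(2n)$.

If the claim is false, for each $n$ there is $X_n=\psi_{n*}\xi=\xi+Y_n$ with $0<\norm{Y_n}\leq1/n$ such that $W_n=Y_n/\norm{Y_n}$ satisfies
$$H(W_n)>\tfrac12\norm{\eta(W_n)}^2+n\norm{W_n^\DD}^2 .$$
The left side is bounded, so $\norm{W_n^\DD}\to0$ and $\norm{\eta(W_n)}\to1$. Along a subsequence $W_n\rightharpoonup u\xi$, with $u\in\II_0$ and
\begin{equation}\label{half}
(\Lambda u,u)\geq\tfrac12 .
\end{equation}
Pass to a further subsequence as in Lemma \ref{L:cpt}. Let $h\in \mathcal V_j$ and $h_n=h\circ\psi_n^{-1}$. Using \eqref{hxi} twice and the invariance of $H$, we obtain
$$\int h_n=\int h=H(\xi,h\xi)=H(X_n,h_nX_n)=\int h_n\,\eta(X_n)+H(Y_n,h_nX_n).$$
Since $\eta(X_n)=1+\eta(Y_n)$, dividing by $\norm{Y_n}$ gives the exact identity
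$$\int h_n\,\eta(W_n)+H(W_n,h_nX_n)=0 .$$
The first term tends to $(Uh,u)$, because $h_n$ converges strongly. By \eqref{weak}, the second tends to $(\Lambda Uh,u)=\lambda_j(Uh,u)$. Thus $(1+\lambda_j)(Uh,u)=0$. As $U\mathcal V_j=\mathcal V_j$, the function $u$ is orthogonal to every $\mathcal V_j$. Hence $(\Lambda u,u)\leq0$, contradicting \eqref{half}.
\end{proof}

\section{Proof of Theorem \ref{T:1}}\label{S:4}

In \cite{PS} the instability comes from curl eigenfields tangent to $\DD$, which correspond to holomorphic forms. We use a Gaussian solution of the same equations on the Heisenberg group. It concentrates near a Reeb segment and can therefore be cut off.

\begin{pr}\label{P:neg}
For any contact form on $M$ there is a smooth divergence-free field $v$, supported in a Darboux chart, such that $Y=[\xi,v]$ satisfies $H(Y)>\norm{\eta(Y)}^2$.
\end{pr}

\begin{proof}
Take coordinates near the origin of $\RR^3$ in which $\eta=\dif z+x\,\dif y-y\,\dif x$. Then $\xi=\partial_z$ and $\upsilon_g=\dif x\wedge\dif y\wedge\dif z$. Put $e_1=\partial_x+y\partial_z$ and $e_2=\partial_y-x\partial_z$. Given a complex function $F$ with compact support in the chart, define $v$ by
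$$\imath_v\upsilon_g=\tfrac12\dif(\Rea F\,\dif x+\Ima F\,\dif y).$$
Then $\imath_Y\upsilon_g=\frac12\dif\beta$, where $\beta=p\,\dif x+q\,\dif y$ and $\Phi:=p+\ii q=\partial_zF$. From
$$\dif\beta=(e_1q-e_2p)\,\dif x\wedge\dif y+\eta\wedge(p_z\,\dif x+q_z\,\dif y)$$
we get
$$\eta(Y)=\tfrac12\Ima\big((e_1-\ii e_2)\Phi\big),\qquad H(Y)=\tfrac12\int(qp_z-pq_z)=-\tfrac12\int\Ima(\overline\Phi\,\Phi_z).$$
The function $G=\exp(-\ii kz-\frac k2(x^2+y^2))$ satisfies $(e_1-\ii e_2)G=0$. Fix a real cutoff $\chi$ with $\chi(0)\neq0$ and take $F=\ii k^{-1}\chi G$, so that $\Phi=(\chi+\ii k^{-1}\chi_z)G$. Uniformly in $k\geq1$,
$$\eta(Y)=O(\abs{G}),\qquad -\Ima(\overline\Phi\,\Phi_z)=(k\chi^2+O(1))\abs{G}^2 ,$$
and both vanish outside the support of $\chi$. Since $\int_{\RR^2}\abs{G}^2\dif x\,\dif y=\pi/k$, letting $k\to\infty$ gives
$$\norm{\eta(Y)}^2\to0,\qquad H(Y)\to\frac\pi2\int\chi(0,0,z)^2\,\dif z>0 .$$
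So any large $k$ will do.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:1}]
By Lemma \ref{L:id}, stability means that $Q_a\geq0$ on the fields $[\xi,v]$ with $v$ divergence-free, and minimality means that $Q_a\geq0$ on $\Oo-\xi$. For fixed $Y$, the function $a^{-1}Q_a(Y)$ is continuous and nonincreasing in $a$. Hence each property holds on a relatively closed initial interval of $(0,\infty)$, possibly empty. The interval of stability is nonempty by Theorem \ref{T:2}, it is bounded by Proposition \ref{P:neg}, and it contains the interval of minimality.
\end{proof}

\begin{re}\label{R:sas}
On a Sasakian manifold, a curl eigenfield with eigenvalue in $(0,2)$ is tangent to $\DD$ and destabilizes $\xi$ \cite[Proposition 1 and Lemma 3]{PS}. So stability implies $\mu_1(a)=2$, and hence minimality. Thus $a_0=a_1$, and \cite[Theorem 1]{PS} follows without the Riemann--Roch formula or the approximation of irregular structures.
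\end{re}

\section{Reeb fields that never minimize: proof of Theorem \ref{T:3}}\label{S:5}

To lower $E_a$ for every $a$, we look for fields in $\Oo$ that are almost parallel to $\xi$ but much shorter on average. We permute three thickened tori that carry the same Reeb foliation with different fluxes and volumes. The permutation does not preserve the volume form. In Subsection \ref{S:5.1} we correct it by moving volume through a thin sheet of field lines, and we bound the resulting energy. In Subsection \ref{S:5.2} we make that bound small.

Let $N=\TT^2\times[0,1]$, with $\TT^2=\RR^2/\ZZ^2$, coordinates $(x,y,s)$ and volume form $\Omega=\dif x\wedge\dif s\wedge\dif y$. By an \emph{arc} we mean a smooth map $\gamma=(\gamma^1,\gamma^2):[0,1]\to\RR^2$ with $\det(\gamma,\dot\gamma)>0$. Write
$$\dot\gamma=fe\quad(f>0),\qquad h=\det(\gamma,e),\qquad\nu=hf,\qquad Z=e^2\partial_x-e^1\partial_y ,$$
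where $e=(e^1,e^2)$ is any smooth positive multiple of $\dot\gamma$. Then $\eta_\gamma=\gamma^1\dif x+\gamma^2\dif y$ is a contact form on $N$, with $\eta_\gamma\wedge\dif\eta_\gamma=\nu\Omega$ and Reeb field $\xi_\gamma=Z/h$.

\begin{de}
Two arcs $\gamma,\wt\gamma$ are \emph{parallel} if they can be written with the same $e$. They form an \emph{admissible pair} if, moreover, $\nu=\wt\nu$ outside a finite union $K\subset(0,1)$ of disjoint compact intervals, near each of which the direction of $e$ is constant with Diophantine slope. For parallel arcs we put
$$\Aa(\gamma)=\int_0^1\nu\,\dif s,\qquad\Cc(\gamma,\wt\gamma)=\int_0^1\frac{(\wt hf)^2}{\min(\nu,\wt\nu)}\,\dif s .$$
\end{de}

Since $\wt hf=\det(\wt\gamma,\dot\gamma)$, both quantities are invariant under $SL(2,\RR)$ and under common reparametrizations. They are additive under concatenation, and $\Cc(\gamma,\gamma)=\Aa(\gamma)$.

\subsection{Rearranging the volume on a thickened torus}\label{S:5.1}

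The next proof combines two classical devices, Kolmogorov's straightening of time changes of linear flows \cite{Ko} and one-dimensional monotone rearrangement.

\begin{pr}\label{P:rearr}
Let $\gamma,\wt\gamma$ be an admissible pair with $\Aa(\gamma)=\Aa(\wt\gamma)$. Fix a metric on $N$ for which $\abs{\xi_{\wt\gamma}}=1$, and let $\epsilon>0$. There is a diffeomorphism $\Psi$ of $N$, isotopic to the identity through diffeomorphisms that fix a neighbourhood of $\partial N$, such that $\Psi^*(\wt\nu\Omega)=\nu\Omega$ and
$$\int_N\abs{\Psi_*\xi_\gamma}^2\,\wt\nu\Omega\leq\Cc(\gamma,\wt\gamma)+\epsilon .$$
\end{pr}

\begin{proof}
Enlarge $K$ slightly, so that $\nu-\wt\nu$ is supported in its interior. Rescale $e$ so that $Z=\pm(\partial_x+\alpha\partial_y)$ near each component of $K$; the sign and the Diophantine number $\alpha$ depend on the component. Choose a smooth function $0<\nu_0(s)\leq\min(\nu,\wt\nu)$ such that
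$$\sigma=\nu-\nu_0\geq0,\qquad\wt\sigma=\wt\nu-\nu_0\geq0$$
are supported in the interior of $K$, and so close to the minimum that
\begin{equation}\label{nu0}
\int_0^1\frac{(\wt hf)^2}{\nu_0}\,\dif s<\Cc(\gamma,\wt\gamma)+\frac\epsilon3 .
\end{equation}
Note that $\int\sigma=\int\wt\sigma$. The construction depends on a large integer $L$ and a small $r>0$. Constants $c$ are independent of both, and constants $c_L$ are independent of $r$.

\emph{Step 1: a thin box.} Choose a smooth $\ell(s)>0$ with $\ell=L$ on $K$, such that $\ell Z$ has Euclidean length less than $1/2$ wherever the slope of $Z$ is rational or infinite. Then $t\mapsto t\,\ell(s)Z(s)\in\TT^2$ is injective on $[-1,1]$ for every $s$. Choose a smooth family $B(s)\in SL(2,\RR)$ with first column $\ell Z$, such that
$$B(s)(t,w)=\pm(Lt,\ L\alpha t+w/L)\qquad\text{for }s\in K .$$
The map $(t,w,s)\mapsto(B(s)(t,w),s)$ is a local diffeomorphism into $N$ which preserves Lebesgue measure and is injective on $\{\abs t\leq1,\ w=0\}$. For small $r$ it therefore embeds $[-1,1]\times[-r,r]\times[0,1]$. Let $\Bb$ be the image. In the coordinates $(t,w,s)$ of $\Bb$ we have $Z=\ell^{-1}\partial_t$.

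Fix nonnegative $b,\chi\in C_c^\infty(-1,1)$ with $\sum_{k\in\ZZ}b(t+k)\equiv1$ and $\int\chi=1$. Define a smooth function on $N$ by
$$\rho=r^{-1}b(t)\chi(w/r)\ \text{ on }\Bb,\qquad\rho=0\ \text{ elsewhere}.$$
Over a component of $K$ it depends only on $(x,y)$, and for every $x$
\begin{equation}\label{mean}
\int\rho\,\dif y=\frac1L\sum_{k\in\ZZ}b\Big(\pm\frac{x+k}L\Big)=1,\qquad
\int\abs{Z\rho}\,\dif y=\frac1{L^2}\sum_{k\in\ZZ}\Big\vert b'\Big(\pm\frac{x+k}L\Big)\Big\vert\leq\frac cL .
\end{equation}

\emph{Step 2: collecting the excess volume in $\Bb$.} Over each component of $K$, the equation $Zu=\rho-1$ has a smooth solution on $\TT^2$, because $\alpha$ is Diophantine and $\rho$ has mean $1$. Set
$$F_1(p,s)=\Big(p+\frac{\sigma}{\nu}\,u(p)Z,\ s\Big),\qquad p\in\TT^2,\ s\in K,$$
and $F_1=\mathrm{Id}$ elsewhere. Its Jacobian is $J=(\nu_0+\sigma\rho)/\nu>0$, and $\dif F_1(Z)=JZ$. On each torus $F_1$ is a local diffeomorphism homotopic to the identity, so $F_1$ is a diffeomorphism. Since $\xi_\gamma=(f/\nu)Z$,
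\begin{equation}\label{F1}
F_1^*(\nu\Omega)=(\nu_0+\sigma\rho)\Omega,\qquad F_1^*\xi_\gamma=\frac f{\nu_0+\sigma\rho}\,Z .
\end{equation}

\emph{Step 3: moving it along $\Bb$.} Let $S_0,S,\wt S$ be the primitives of $\nu_0,\sigma,\wt\sigma$ that vanish at $0$. On $\Bb$ put $F_2(t,w,s)=(t,w,\zeta)$, where
\begin{equation}\label{zeta}
S_0(\zeta)+\rho(t,w)\wt S(\zeta)=S_0(s)+\rho(t,w)S(s).
\end{equation}
Because $S(1)=\wt S(1)$, this is a diffeomorphism of $\Bb$. It is the identity near $s=0,1$ and where $\rho=0$, so it extends by the identity to $N$. Differentiating \eqref{zeta} in $s$ gives
\begin{equation}\label{F2}
F_2^*\big((\nu_0+\wt\sigma\rho)\Omega\big)=(\nu_0+\sigma\rho)\Omega .
\end{equation}
By \eqref{zeta} we have $\abs{S(s)-\wt S(\zeta)}\leq c/(1+\rho)$. Differentiating \eqref{zeta} in $t$ then gives $\abs{\zeta_t}\leq c\abs{\rho_t}/(1+\rho)$. With $w=r\omega$,
$$\int_\Bb\zeta_t^2\,\Omega\leq c\int_{-1}^1\int_{-1}^1\frac{r\,b'(t)^2\chi(\omega)^2}{(r+b(t)\chi(\omega))^2}\,\dif t\,\dif\omega .$$
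Since $b\geq0$, we have $b'^2\leq2b\sup\abs{b''}$. So the integrand vanishes where $b\chi=0$. Elsewhere it tends to $0$ with $r$ and is at most $b'^2\chi/(4b)\leq c$. By dominated convergence,
\begin{equation}\label{small}
\int_\Bb(1+\zeta_t^2)\,\Omega\to0\qquad\text{as }r\to0 .
\end{equation}

\emph{Step 4: inflating $\Bb$.} By \eqref{mean}, over each component of $K$ there is a smooth $v$ on $\TT^2$ with $\partial_yv=\rho-1$ and $\int v\,\dif y\equiv0$. Both $v$ and $Zv$ have zero mean on each $y$-circle, so they are bounded by their total variation on it. Thus $\abs v\leq2$ and $\abs{Zv}\leq c/L$. Set
$$F_3(x,y,s)=\Big(x,\ y+\frac{\wt\sigma}{\wt\nu}\,v(x,y),\ s\Big),\qquad s\in K,$$
and $F_3=\mathrm{Id}$ elsewhere. This is a diffeomorphism with
\begin{equation}\label{F3}
F_3^*(\wt\nu\Omega)=(\nu_0+\wt\sigma\rho)\Omega .
\end{equation}
It preserves $s$, and $\abs Z=\wt h(s)$. Hence $\abs{\dif F_3(Z)}\leq\wt h+c/L$. Moreover, $\dif F_3$ maps the coordinate fields $\partial_t,\partial_s$ of $\Bb$ to vectors of length at most $c_L$. This is clear where $F_3=\mathrm{Id}$. Over $K$ it follows from the bounds on $v$ and $Zv$, because there $B(s)$ is locally constant, so that $\partial_t=LZ$ and $\partial_s$ is the coordinate field of $N$.

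\emph{Step 5: the energy.} Let $\Psi=F_3\circ F_2\circ F_1^{-1}$. By \eqref{F1}, \eqref{F2} and \eqref{F3}, $\Psi^*(\wt\nu\Omega)=\nu\Omega$. Multiplying $u$, $v$ and the function $\rho$ in \eqref{zeta} by a parameter in $[0,1]$ gives the required isotopy. Changing variables and integrating separately over $N\setminus\Bb$ and $\Bb$, we find
\begin{align*}
\int_N\abs{\Psi_*\xi_\gamma}^2\,\wt\nu\Omega
&=\int_N\frac{f^2}{\nu_0+\sigma\rho}\,\abs{\dif(F_3\circ F_2)(Z)}^2\,\Omega\\
&\leq\int_0^1\frac{f^2}{\nu_0}\Big(\wt h+\frac cL\Big)^2\dif s+c_L\int_\Bb(1+\zeta_t^2)\,\Omega .
\end{align*}
By \eqref{nu0} and \eqref{small}, it suffices to take $L$ large and then $r$ small.
\end{proof}

\subsection{Three parallel arcs}\label{S:5.2}
From now on the index $j$ is taken modulo $3$.

\begin{lm}\label{L:arcs}
There is a constant $C_0$ such that for every large $T$ there are arcs $\gamma_1,\gamma_2,\gamma_3$, pairwise admissible and equal near $s=0$ and near $s=1$, with
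$$\sum_j\Aa(\gamma_j)>T,\qquad\sum_j\Cc(\gamma_j,\gamma_{j+1})<C_0 .$$
\end{lm}

\begin{proof}
We first build polygonal paths with four edges. On corresponding edges, parametrized by a unit interval, $\gamma_j$ is displaced by $f_je$ and $h_j=\det(\gamma_j,e)$ is constant. These edges contribute
$$\sum_jh_jf_j\qquad\text{and}\qquad\sum_j\frac{(h_{j+1}f_j)^2}{\min(h_jf_j,\,h_{j+1}f_{j+1})}$$
to the two sums. We call these contributions their area and their cost. Put $\theta=T^{-2}$.

The first edges start at $(1,-1)$, have $e=(0,1)$, and end at $(1,1)$, $(1,\theta^2)$ and $(1,\theta)$, respectively. Here $h_j=1$ and $1\leq f_j\leq2$, so the cost is bounded.

The second edges have $e=(-1,0)$, so that $(h_j)=(1,\theta^2,\theta)$. We take $(f_j)=T(1,\theta,\theta^2)$. Then $(h_jf_j)=T(1,\theta^3,\theta^3)$, and $h_{j+1}f_j=T\theta^2$ for each $j$. The area exceeds $T$, while the cost is $3T\theta=3/T$.

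Now apply the shear $(z_1,z_2)\mapsto(z_1+(T-1)z_2,z_2)$ to everything built so far. As $T\to\infty$, the three end points converge to $(0,1)$, $(1,0)$ and $(1,0)$. Join each of them to $(-2,2)$ by an edge with $e=(-1,1)$ followed by an edge with $e=(-1,0)$. On the third edges $(h_j)\to(1,1,1)$ and $(f_j)\to(1,2,2)$. On the fourth edges $h_j=2$ and $f_j\to1$. So for large $T$ all $h_j,f_j$ are positive, and the total cost is bounded independently of $T$.

Fix $T$. After a generic rotation, the four directions have Diophantine slopes. It remains to round the corners. Consider corresponding vertices $P_j$, with incoming and outgoing directions $e_-,e_+$. These are linearly independent, and $\det(P_j,e_\pm)>0$. For small $\tau>0$, let $e(s)$, $0\leq s\leq\tau$, run smoothly along the segment from $e_-$ to $e_+$ and be constant near both ends. Solve
$$\dot\gamma_j=\frac{e}{\det(\gamma_j,e)},\qquad\gamma_j(0)=P_j-\kappa_je_- .$$
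Solutions that start near $P_j$ move a distance $O(\tau)$. By the intermediate value theorem there is $\kappa_j=O(\tau)$ for which $\gamma_j(\tau)$ lies on the outgoing line. The three rounded corners are parallel, and $\nu_j\equiv1$ on them.

The remaining straight pieces have the same $h_j$ as before, and their lengths have changed by $O(\tau)$. Parametrize them over unit intervals with smooth speeds that equal $1/h_j$ near the ends. We can choose these speeds bounded above and below by positive constants independent of $\tau$, and converging almost everywhere to the original $f_j$ as $\tau\to0$. The resulting arcs are smooth and pairwise admissible. They agree near their ends, because $h_j$ does not depend on $j$ on the first and last edges. As $\tau\to0$, both sums converge to their polygonal values.
\end{proof}

\subsection{Construction of the contact form}
We use Eliashberg's theorem \cite{El}: two overtwisted contact structures on a closed oriented 3-manifold, both inducing its orientation, are isotopic if they are homotopic as plane fields. We also use the following consequence of Moser's theorem \cite{Mo}: a volume preserving diffeomorphism that is isotopic to the identity lies in $\SD_0(M)$.

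\begin{proof}[Proof of Theorem \ref{T:3}]
Choose a transverse knot. By the standard neighbourhood theorem \cite{Ge}, $\DD$ has a contact form $\eta_0$ equal to $\dif x+\frac12r^2\dif\varphi$ on a solid torus $(\RR/\ZZ)\times D$, where $(r,\varphi)$ are polar coordinates on the disc $D$. Let
$$R(x,r,\varphi)=(x,r,\varphi+\vartheta(r)),$$
where $\vartheta=2\pi/3$ on a smaller concentric disc $D'$ and $\vartheta=0$ near $\partial D$. Extended by the identity, $R$ preserves the Reeb field and the volume form of $\eta_0$. Over $D'$ it preserves $\eta_0$ and has order three.

Take a small round disc $D_1\subset D'$ whose three rotated copies are disjoint. Let $(r',2\pi y)$ be polar coordinates about its centre. After adding a function on $D_1$ to $x$, we have $\eta_0=\dif x+\pi r'^2\dif y$ over $D_1$. So $(\RR/\ZZ)\times D_1$ contains a copy $N_1$ of $N$ on which $\eta_0=\eta_{\bar\gamma}$, where $\bar\gamma(s)=(1,c(1+s))$ and $c>0$ is small. Transport these coordinates by $R$ to $N_2=R(N_1)$ and $N_3=R(N_2)$. In these coordinates each map $R:N_j\to N_{j+1}$ is the identity.

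In polar coordinates on $\RR^2$, an arc is a graph over the angle, and $\Aa$ is the integral of the squared radius. By keeping the radius small, we can smoothly join any two germs of arcs by an arc that has $\Aa\leq1$ and makes at least one full turn. Let $\gamma_j$ be given by Lemma \ref{L:arcs}. Choose such connecting arcs $\beta_0,\beta,\beta_1$, independent of $j$, so that the concatenations
$$\Gamma_j=\beta_0*\gamma_j*\beta*\gamma_{j+1}*\beta*\gamma_{j+2}*\beta_1$$
are smooth and, after a common reparametrization, agree with $\bar\gamma$ near $s=0,1$. The $\Gamma_j$ are pairwise admissible and
$$\Aa(\Gamma_1)=\Aa(\Gamma_2)=\Aa(\Gamma_3)>T,\qquad\Cc(\Gamma_j,\Gamma_{j+1})<C_0+4 .$$
Define $\eta=\eta_{\Gamma_j}$ on $N_j$ and $\eta=\eta_0$ elsewhere.

Let $g$ be adapted to $\eta$ and let $a>0$. The Reeb field $\xi$ of $\eta$ has unit length for $a^{-2}g_a$. Apply Proposition \ref{P:rearr} to $\Gamma_j,\Gamma_{j+1}$ with this metric and $\epsilon=1$, obtaining maps $\Psi_j:N_j\to N_{j+1}$. Let $\psi=\Psi_j$ on $N_j$ and $\psi=R$ elsewhere. This diffeomorphism preserves $\eta\wedge\dif\eta$ and is isotopic to the identity, so $\psi\in\SD_0(M)$. Outside the $N_j$ we have $\psi_*\xi=\xi$. Therefore
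$$\frac{E_a(\psi_*\xi)}{E_a(\xi)}\leq\frac{\int_M\eta_0\wedge\dif\eta_0+3(C_0+5)}{3T}.$$
The right side does not depend on $g$ or $a$, and it is less than $\delta$ for large $T$.

The form $\eta$ is obtained from $\eta_0$ by full Lutz twists, so it is overtwisted \cite{Ge}. Choose $\chi\in C_c^\infty(0,1)$ positive wherever some $\Gamma_j$ differs from $\bar\gamma$. The forms $(1-t)\eta_0+t\eta+t(1-t)\chi(s)\,\dif s$, with the last term supported in the $N_j$, never vanish for $0\leq t\leq1$. By Eliashberg's theorem $\Ker\eta$ is isotopic to $\DD$. Pulling $\eta$ back by the isotopy proves the first claim.

For the tight example, give $\TT^3=\TT^2\times\RR/\ZZ$ the contact form of the closed curve $\Gamma=\gamma_1*\beta*\gamma_2*\beta*\gamma_3*\beta$, where the three blocks $\gamma_j*\beta$ are parametrized in the same way by intervals of length $1/3$. Its kernel is diffeomorphic to $\Ker(\cos(2\pi ns)\,\dif x+\sin(2\pi ns)\,\dif y)$ for some $n\geq1$, which is tight \cite{Ge}. The arcs $\Gamma(s)$ and $\Gamma(s+\frac13)$, $0\leq s\leq1$, form an admissible pair with the same $\Aa>T$ and with $\Cc<C_0+3$. Let $\psi$ be the map from Proposition \ref{P:rearr}, followed by the translation $s\mapsto s+\frac13$. As above, $\psi\in\SD_0(\TT^3)$ and $E_a(\psi_*\xi)/E_a(\xi)\leq(C_0+4)/T$.
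\end{proof}

\begin{re}
We do not know whether Theorem \ref{T:3} holds for every tight contact structure, for instance the standard one on the 3-sphere. We also do not know whether the $L^2$-local minimality of Theorem \ref{T:2} holds for all $a<a_1$.
\end{re}

\end{document}
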